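\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strichartz estimates outside two convex obstacles]
{A short proof of the Strichartz estimates for waves outside two strictly
convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Lafontaine's global Strichartz estimates without loss
for the wave equation outside two strictly convex obstacles. The local energy
is controlled by one Morawetz identity. Near the trapped ray, the solution is
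tested against a damped wave, which geometrical optics describes for all times.
The proof needs no high frequency resolvent estimate, no propagation of
singularities, and no logarithmic time scale.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $\Theta_1,\Theta_2\subset\R^n$ be disjoint compact convex
sets whose boundaries are smooth and have positive principal curvatures. In
$\Omega=\R^n\setminus(\Theta_1\cup\Theta_2)$ we consider the problem
\begin{equation}\label{eq:wave}
\Box u:=\partial_t^2u-\Delta u=0,\qquad u|_{\partial\Omega}=0,\qquad
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Let $\Delta_D$ be the Dirichlet Laplacian, $\Lambda=\sqrt{-\Delta_D}$, and
$\|f\|_{\dot H^\gamma}=\|\Lambda^\gamma f\|_{L^2}$. A \emph{global Strichartz
estimate without loss} is an inequality
\begin{equation}\label{eq:str}
\|u\|_{L^p(\R,L^q(\Omega))}\leq
C\big(\|u_0\|_{\dot H^\gamma}+\|u_1\|_{\dot H^{\gamma-1}}\big),
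\end{equation}
where $2\leq p,q\leq\infty$ and
\begin{equation}\label{eq:adm}
\frac1p+\frac nq=\frac n2-\gamma,\qquad
\frac1p\leq\frac{n-1}2\Big(\frac12-\frac1q\Big).
\end{equation}
We call such exponents \emph{admissible}, with one proviso: if $q=\infty$, we
require that $2<p<\infty$ and that the inequality in \eqref{eq:adm} be strict.
The other cases with $q=\infty$ fail already in $\R^n$ \cite{FW,GLNY}.

In the free space, these estimates go back to \cite{Str}; see \cite{KT} for the
endpoint and further references. For a strictly concave boundary, they were
proved locally in time, for $p>2$, by Smith and Sogge \cite{SS95}. If no ray is
trapped, the local energy is integrable in time, and the local estimates can be
summed to global ones \cite{SS00,Bur03,Met}.

In $\Omega$, the shortest segment $\mathcal R$ between the obstacles is a
trapped ray. At frequency $h^{-1}$, the time integral of the local energy then
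loses a factor $|\log h|$ \cite{Bur04}. On manifolds without boundary, Burq,
Guillarmou and Hassell \cite{BGH} found that such a loss is made up for by a
dispersive estimate on a logarithmic time scale. Lafontaine carried out this
strategy for obstacles \cite{Laf17,Laf22,Laf18}, and obtained in \cite{Laf22}
the following result, of which we give a simpler proof.

\begin{thm}\label{thm:main}
Let $(p,q,\gamma)$ be admissible, with $p>2$. Then every solution of
\eqref{eq:wave} satisfies \eqref{eq:str}.
\end{thm}

The condition $p>2$ is automatic for $n\leq3$. For $n\geq4$, the proof in
\cite{Laf22} needs it too, since it uses \cite{SS95} and the Christ--Kiselev
lemma. Here it enters only through \cite{SS95}: our proof also gives all the
admissible cases with $p=2$, provided the unit time estimate \eqref{eq:SS} below
holds at $(2,\frac{2(n-1)}{n-3})$. We do not prove that local endpoint.

The earlier proof starts from the resolvent estimate of \cite{Bur04}, which
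rests on Ikawa's work \cite{Ika82,Ika88}, and from a second resolvent estimate
away from the trapped set. It localizes the data to the rays trapped during a
time $\epsilon|\log h|$, by means of symbols depending on $h$. It then builds a
parametrix on that time scale, using results of \cite{Ika88,Bur93,Laf17} on the
billiard flow and the reflected phases. We replace all this by two arguments.

The first is a Morawetz identity whose weight is a function of
$\operatorname{dist}(x,\Theta_1)+\operatorname{dist}(x,\Theta_2)$. It bounds the
local energy without loss off the trapped set, and with a polynomial loss on it.
A polynomial loss is all we shall need.

The second is a duality argument. To estimate $\langle u,F\rangle$ for $F$
located near the trapped set, we solve $(\Box+W\partial_t)v=F$ approximately in
a thin tube around $\mathcal R$. The damping $W\geq0$ vanishes near $\mathcal R$
and blows up at the wall of the tube. No ray in the tube grazes an obstacle, so
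$v$ is an exponentially convergent sum of reflected waves. After an integration
by parts, $\langle u,F\rangle$ involves $u$ and $v$ only on the support of $W$.
There, $u$ is controlled by the Morawetz identity, and $v$ by its own energy
identity.

Several ingredients come from earlier work. For two balls, the weight
$|x|+|x-c|$ is used in \cite{Laf22} for the nonlinear equation, and a multiplier
degenerating at the trapped ray is central in \cite{LL}. Recovering a polynomial
bound from a degenerate commutator by an uncertainty principle is familiar from
\cite{CW}. The sum of reflected waves with convex phases is Ikawa's construction
\cite{Ika82,Ika88}, see also \cite{Bur93}; we prove what we need of it. Trading
infinity for absorption is common in resolvent estimates \cite{DV}, and our use
of $W$ is in the spirit of Kato's smooth perturbations \cite{Kat}. Away from
$\mathcal R$ we follow \cite{SS00,Bur03,Met}.

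\subsection*{Notations and quoted results}
We set $m=n-1$ and $\jp x=(1+|x|^2)^{1/2}$. Time norms are taken over $\R$. A
function \emph{has frequency $h^{-1}$} if its Fourier transform in time is
supported in $\{1/4\leq h|\lambda|\leq4\}$. For such functions, Bernstein's
inequality bounds the $L^p_t$ norm by $h^{1/p-1/2}$ times the $L^2_t$ norm. An
admissible pair is \emph{sharp} if $p,q<\infty$ and equality holds in
\eqref{eq:adm}. In that case
\[
\gamma=\tfrac{n+1}2\big(\tfrac12-\tfrac1q\big)\in(0,1),\qquad
\gamma+\tfrac1p=n\big(\tfrac12-\tfrac1q\big)<2.
\]
Besides textbook facts, we use four results. None of them is sensitive to
trapping.

\smallskip\noindent
(A) \emph{The Keel--Tao theorem} \cite[Theorem 1.2]{KT}, with time rescaled. Let
$\mathcal A(t)$ be uniformly bounded operators from a space $L^2(U)$ to a
Hilbert space, with
\[
|\langle\mathcal A(t)g,\mathcal A(t')g'\rangle|\lesssim
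h^{-\frac{n+1}2}|t-t'|^{-\frac m2}\|g\|_{L^1}\|g'\|_{L^1}.
\]
Then $\|\int\mathcal A(t)F(t)\,dt\|\lesssim h^{-\gamma}\|F\|_{L^{p'}L^{q'}}$ for
every sharp pair. This includes the Strichartz estimates in $\R^n$.

\smallskip\noindent
(B) \emph{The unit time estimate} \cite{SS95}. For every sharp pair with $p>2$,
\begin{equation}\label{eq:SS}
\|e^{\pm it\Lambda}f\|_{L^p((0,1),L^q(\Omega))}\lesssim
\|(1+\Lambda)^\gamma f\|_{L^2}.
\end{equation}
By the finite speed of propagation, this concerns one obstacle at a time.

\smallskip\noindent
(C) \emph{The resolvent at bounded frequencies.} For $\chi\in C_c^\infty(\R^n)$
and $\lambda_0>0$, the operator $\chi(-\Delta_D-\lambda^2-i\mu)^{-1}\chi$ is
bounded on $L^2$, uniformly in $0<\lambda\leq\lambda_0$ and $0<\mu\leq1$. This
holds outside any nonempty smooth obstacle with connected exterior. Away from
$\lambda=0$ it is the limiting absorption principle; near $0$, see
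\cite[Annexe B.2]{Bur98}.

\smallskip\noindent
(D) \emph{The Littlewood--Paley inequality} \cite{IP}. For $2\leq q<\infty$ and
a smooth dyadic partition of unity $(\psi_k)_{k\in\mathbb Z}$ on $(0,\infty)$,
one has $\|f\|_{L^q}^2\lesssim\sum_k\|\psi_k(\Lambda)f\|_{L^q}^2$.

\section{Reduction of the problem}

\subsection{Reduction to one frequency}
From now on, $(p,q)$ is a sharp pair for which \eqref{eq:SS} holds,
$0<h<\infty$, and
\[
u=e^{-it\Lambda}f,\qquad f=\mathbf 1_{[1/2,2]}(h\Lambda)f,\qquad\|f\|_{L^2}=1.
\]
It is enough to prove
\begin{equation}\label{eq:goal}
\|u\|_{L^pL^q}\lesssim h^{-\gamma}.
\end{equation}
Indeed, $u=e^{h^2\Delta_D}(e^{-it\Lambda}e^{h^2\Lambda^2}f)$, and the Dirichlet
heat kernel is dominated by the free one. So \eqref{eq:goal} extends to all
larger $q$, with the corresponding $\gamma$, and so does the trivial bound in
$L^\infty L^2$. For $q<\infty$, (D) and Minkowski's inequality then give
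\eqref{eq:str}. For $q=\infty$, take $p_0<p<p_1$ close to $p$. By the triangle
inequality, $e^{-it\Lambda}$ maps the Besov space $\dot B^{n/2-1/p_i}_{2,1}$ of
$\Lambda$ to $L^{p_i}L^\infty$. By real interpolation, it maps $\dot H^\gamma$
to $L^{p,2}L^\infty\subset L^pL^\infty$.

After a similarity, we may assume that $\mathcal R=\{x'=0,\ 0\leq x_n\leq1\}$,
where $x=(x',x_n)$, and that $0\in\Theta_1$.

\subsection{$L^2$-integrability of the local energy}
Let $d_i=\operatorname{dist}(\cdot,\Theta_i)$ and $\nu_i=\nabla d_i$, and let
$\Pi_i$ be the orthogonal projection on $\nu_i^\perp$. We set
\[
\sigma=d_1+d_2\geq1,\qquad b=|\nabla\sigma|=|\nu_1+\nu_2|.
\]
The convex function $\sigma$ is minimal exactly on $\mathcal R$. Hence $b$
vanishes only on $\mathcal R$, and $b\to2$ at infinity.

\begin{prop}[High frequencies]\label{prop:high}
There is $h_0\in(0,1)$ such that, for $h\leq h_0$ and every compact
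$\K\subset\overline\Omega$, the following hold in the norm of $L^2L^2(\K)$:
\begin{equation}\label{eq:high}
\|bu\|+h\|b\nabla u\|+h\|\Pi_i\nabla u\|\lesssim1,\qquad
\|u\|+h\|\nabla u\|\lesssim h^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
We use the weight $\rho=(1+\sigma^2)^{1/2}$. The eigenvalues of $\nabla^2d_i$ on
$\nu_i^\perp$ are $k/(1+kd_i)$, where $k$ runs over the principal curvatures at
the nearest point of $\Theta_i$. Thus $\nabla^2d_i\gtrsim\jp x^{-1}\Pi_i$, and
\[
\nabla^2\rho(\xi,\xi)\gtrsim\jp x^{-3}\mathcal N(\xi)^2,\qquad
\mathcal N(\xi):=|\Pi_1\xi|+|\Pi_2\xi|+|\nabla\sigma\cdot\xi|.
\]
Since $|\Pi_2\nu_1|^2+(\nabla\sigma\cdot\nu_1)^2=2+2\nu_1\cdot\nu_2=b^2$, we
have $\mathcal N(\nu_1)\geq b$. Also $\nabla\sigma\cdot\nu_1=b^2/2$. Writing
$\xi=\Pi_1\xi+(\xi\cdot\nu_1)\nu_1$, we deduce
\begin{equation}\label{eq:alg}
b|\xi|\lesssim\mathcal N(\xi),\qquad
|\nabla\sigma\cdot\xi|\lesssim b\,\mathcal N(\xi).
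\end{equation}
The nearest point of $\Theta_i$ is a smooth function of $\nu_i$. So, by the
implicit function theorem, $d_i/|x|$ is a smooth function of $(1/|x|,x/|x|)$
near infinity, and $|\Delta^2\rho|\lesssim\jp x^{-3}$. Finally, if $\nu$ is the
normal pointing into $\Omega$, then $\partial_\nu\sigma=1+\nu_1\cdot\nu_2\geq0$
on $\partial\Omega$.

Let $w=\zeta(t/T)u$, where $\zeta(0)=1$, $\hat\zeta\in C_c^\infty$ and $T$ is
large. Then $w$ decays rapidly in time and has frequency $h^{-1}$, and
$\|\Box w\|_{L^1L^2}+\|w\|_{L^\infty H^1}\lesssim h^{-1}$. Put
\[
\|w\|_*^2=\iint\jp x^{-3}|w|^2,\qquad Z=h^{-1}+\|w\|_*<\infty.
\]
Integration by parts gives the Morawetz identity \cite{Mor}
\begin{multline*}
\re\iint\Box w\,\big(\nabla\rho\cdot\nabla\bar w+\tfrac12\Delta\rho\,\bar w\big)\\
=\iint\Big(\nabla^2\rho(\nabla w,\nabla\bar w)-\tfrac14\Delta^2\rho\,|w|^2\Big)
+\frac12\iint_{\R\times\partial\Omega}\partial_\nu\rho\,|\partial_\nu w|^2.
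\end{multline*}
The left side is $O(h^{-2})$ and the boundary term is nonnegative. Therefore
\begin{equation}\label{eq:m1}
\|b\nabla w\|_*\lesssim\|\mathcal N(\nabla w)\|_*\lesssim Z.
\end{equation}
Next, for a real weight $\omega(x)$,
\begin{equation}\label{eq:lag}
\iint\omega\big(|\nabla w|^2-|\partial_tw|^2\big)
=\re\iint\bar w\,\big(\omega\,\Box w-\nabla\omega\cdot\nabla w\big).
\end{equation}
For $\omega=\jp x^{-3}b^2$ we have $|\nabla\omega|\lesssim\jp x^{-3}b$, so that
\begin{equation}\label{eq:m2}
h^{-1}\|bw\|_*\lesssim\|b\,\partial_tw\|_*\lesssim Z.
\end{equation}

Now take $0\leq\chi\in C_c^\infty$ equal to $1$ near $\mathcal R$. As
$\Delta\sigma>0$, we get from \eqref{eq:alg} and \eqref{eq:m1}
\[
\iint\chi|w|^2\lesssim\iint\chi\,\Delta\sigma\,|w|^2
=-\iint\nabla\sigma\cdot\nabla(\chi|w|^2)\lesssim\|bw\|_*Z.
\]
Since $b\gtrsim1$ where $\chi\neq1$, it follows that
\[
\|w\|_*^2\lesssim\|bw\|_*Z\lesssim hZ^2\lesssim h^{-1}+h\|w\|_*^2.
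\]
For small $h$, this gives $\|w\|_*\lesssim h^{-1/2}$ and $Z\lesssim h^{-1}$. Then
\eqref{eq:lag} with $\omega=\jp x^{-3}$ gives $\|\nabla w\|_*\lesssim h^{-3/2}$.
We let $T\to\infty$ in these bounds and in \eqref{eq:m1}, \eqref{eq:m2}.
\end{proof}

\begin{prop}[Bounded frequencies]\label{prop:low}
For $h\geq h_0$, $k\geq0$ and every compact $\K\subset\overline\Omega$, one has
$\|u\|_{L^2H^k(\K)}\lesssim h^{-m/2}$.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty$ be real and equal to $1$ near
$\K\cup\Theta_1\cup\Theta_2$. For $\|g\|_{L^2}=1$ and $0<\lambda\leq4/h_0$, set
$v_\mu=(-\Delta_D-\lambda^2-i\mu)^{-1}\chi g$. By (C) and elliptic regularity,
$G_\mu=(-\Delta-\lambda^2-i\mu)(1-\chi)v_\mu$ is bounded in $L^2(\R^n)$. It is
supported in a fixed ball, so $|\hat G_\mu|\lesssim1$. Hence, locally uniformly
in $\lambda$,
\[
\limsup_{\mu\to0}\mu\|v_\mu\|_{L^2}^2\lesssim\limsup_{\mu\to0}
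\int\frac{\mu\,|\hat G_\mu(\xi)|^2\,d\xi}{(|\xi|^2-\lambda^2)^2+\mu^2}
\lesssim\lambda^{n-2}.
\]
By Stone's formula, the spectral measure of $\chi g$ for $\Lambda$ has density
$O(\lambda^m)$ in this range. By $TT^*$ and Plancherel's theorem in time, this
gives $\|\chi u\|_{L^2L^2}\lesssim h^{-m/2}$. The same bound applies to each
$\Delta^ju$, and elliptic regularity concludes.
\end{proof}

\subsection{Away from the trapped ray}
Two standard arguments turn $L^2L^2$ bounds into Strichartz bounds.

\begin{lem}\label{lem:near}
Let $\K\subset V\subset\overline\Omega$, with $\K$ compact and $V$ relatively
open. Let $h\leq1$, and let $w\in L^2H^1(V)$ have frequency $h^{-1}$ and vanish
on $\partial\Omega$. Then
\[
\|w\|_{L^pL^q(\K)}\lesssim
h^{-\gamma}\big(\|w\|_{L^2L^2(V)}+h\|\Box w\|_{L^2L^2(V)}\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:lag}, with $\omega$ the square of a cutoff, the bracket controls
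$h\|\nabla w\|_{L^2L^2}$ on compact subsets of $V$. We can therefore multiply
$w$ by a cutoff and assume $V=\overline\Omega$.

The part $w'=\mathbf 1_{[0,1/8]}(h\Lambda)w$ satisfies
$\|w'\|_{L^2L^2}\lesssim h^2\|\Box w\|_{L^2L^2}$. By Bernstein's inequalities in
$t$ and $x$, $\|w'\|_{L^pL^q}\lesssim h^{3/2-\gamma}\|\Box w\|_{L^2L^2}$. We cut
$w-w'$ smoothly into pieces $w_k$ supported in unit time intervals. As
$\gamma<1$, Duhamel's formula and \eqref{eq:SS} give
$\|w_k\|_{L^pL^q}\lesssim h^{1-\gamma}\|\Box w_k\|_{L^2L^2}$. We sum, using
$p\geq2$ and
$\sum_k\|\Box w_k\|_{L^2L^2}^2\lesssim
\|\Box w\|_{L^2L^2}^2+h^{-2}\|w\|_{L^2L^2}^2$.
\end{proof}

\begin{lem}\label{lem:far}
Let $w$ have frequency $h^{-1}$ on $\R\times\R^n$, and let $G=\Box w$ be
supported in a fixed ball of $\R^n$. Put $\kappa=h$ if $h\leq1$, and
$\kappa=h^{m/2}$ if $h\geq1$. Then
\[
\|w\|_{L^pL^q}\lesssim
h^{-\gamma}\big(\|w\|_{L^\infty L^2}+\kappa\|G\|_{L^2L^2}\big).
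\]
\end{lem}

\begin{proof}
Let $Q$ be a smooth Fourier cutoff to $h|\xi|\sim1$, equal to $1$ for
$1/8\leq h|\xi|\leq8$. By Sobolev's inequality in $x$ and Bernstein's in $t$,
\[
\|(1-Q)w\|_{L^pL^q}\lesssim h^{\frac1p-\frac12}
\Big\|\frac{|\xi|^{\gamma+1/p}}{h^{-2}+|\xi|^2}\,\hat G(t,\xi)\Big\|_{L^2L^2}.
\]
For $h\leq1$ this is $O(h^{3/2-\gamma}\|G\|_{L^2L^2})$. For $h\geq1$, the
multiplier is bounded on $|\xi|\geq1$, and its $L^2$ norm on $|\xi|\leq1$ is
$O(h^{n/q})$. As $|\hat G(t,\xi)|\lesssim\|G(t)\|_{L^2}$, we get
$O(h^{m/2-\gamma}\|G\|_{L^2L^2})$.

We estimate $Qw$ for $t\geq0$, negative times being symmetric. The Cauchy data
are handled by the free estimate. Let $L=\max(1,h)$, let $G_k$ be the
restriction of $G$ to $kL\leq t<(k+1)L$, and let $w_k$ be the forward solution of
$\Box w_k=QG_k$. With $\mu_k=\jp{k+(|x|-t)/L}$, we claim that
\begin{equation}\label{eq:cone}
\|\mu_kw_k\|_{L^pL^q}\lesssim h^{1-\gamma}L^{-m/2}\|G_k\|_{L^2L^2}.
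\end{equation}
Where $\mu_k$ is at most a large constant, this follows from the free estimate,
because $\|QG_k\|_{L^1L^2}\lesssim L^{-m/2}\|G_k\|_{L^2L^2}$. Elsewhere, we use
the usual bound $h^{-m}\jp{t/h}^{-m/2}\jp{(|x|-t)/h}^{-N}$, valid for every $N$,
on the kernel of $Q|D|^{-1}\sin(t|D|)$. It gives
\[
|w_k|\lesssim
h^{-m}(h/L)^N\mu_k^{-N}\jp{t/L-k}^{-m/2}L^{1/2}\|G_k\|_{L^2L^2}.
\]
Since $m(\frac12-\frac1q)=\frac2p$, the $L^pL^q$ norm of
$\mu_k^{1-N}\jp{t/L-k}^{-m/2}$ is $O(L^{n/2-\gamma})$, and \eqref{eq:cone}
follows. Finally $\sum_k\mu_k^{-2}\lesssim1$ and $p,q\geq2$, so
$\|\sum_kw_k\|_{L^pL^q}^2\lesssim\sum_k\|\mu_kw_k\|_{L^pL^q}^2$. We conclude
because $hL^{-m/2}\leq\kappa$.
\end{proof}

Let $\chi_0\in C_c^\infty$ be equal to $1$ near
$\Theta_1\cup\Theta_2\cup\mathcal R$. By Propositions \ref{prop:high} and
\ref{prop:low}, $\kappa\|[\Delta,\chi_0]u\|_{L^2L^2}\lesssim1$ for all $h$. So
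Lemma \ref{lem:far} gives \eqref{eq:goal} for $(1-\chi_0)u$. If $h\geq h_0$,
Proposition \ref{prop:low} also gives
$\|\chi_0u\|_{L^pL^q}\lesssim h^{1/p-1/2-m/2}\lesssim h^{-\gamma}$, and
\eqref{eq:goal} is proved. If $h\leq h_0$, Lemma \ref{lem:near} and
\eqref{eq:high} give \eqref{eq:goal} on every compact set disjoint from
$\mathcal R$.

As the two obstacles play the same role, it remains to treat, for $h\leq h_0$, a
neighborhood of the half of $\mathcal R$ adjacent to $\Theta_1$.

\subsection{Reduction to the trapped set}
Near $\mathcal R$, we parametrize the boundaries by
\[
X_1(y)=(y,-g_1(y)),\qquad X_2(y)=(y,1+g_2(y)),\qquad y\in\R^m,
\]
where $g_i(0)=0$, $\nabla g_i(0)=0$ and $K_i:=\nabla^2g_i(0)>0$. We use the
normal coordinates $x=X_1(y)+r\nu_1(X_1(y))$. In them, $r=d_1$,
$dx=J(r,y)\,dr\,dy$, and
\[
\Delta=\partial_r^2+(\Delta d_1)\partial_r+\Delta_r,
\]
where $\Delta_r$ is a second order operator in $y$ alone. For a small $\eps>0$,
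let $U=\{0<r<3/4,\ |y|<\eps\}$, with the measure $dr\,dy$. Fix real functions
$\chi\in C_c^\infty(\{|y|<\eps\})$ and $\beta\in C_c^\infty(\{|\xi|<\eps/4\})$,
with $\chi=1$ for $|y|\leq\eps/2$ and $\beta(0)=1$. We set
\[
Bu=\beta(hD_y)\big(\chi(y)u\big)\quad\text{on }U.
\]

\begin{prop}\label{prop:key}
If $\eps$ is small enough, then $\|Bu\|_{L^pL^q(U)}\lesssim h^{-\gamma}$ for
$h\leq h_0$.
\end{prop}

Let us check that this implies Theorem \ref{thm:main}. Put $w=\chi u$ and
$\tilde w=w-Bu$. The fields $\partial_y$ are orthogonal to $\nu_1$, and
$\nabla\chi$ vanishes near $\mathcal R$. So \eqref{eq:high} gives, in
$L^2L^2(U)$,
\[
\|\Box w\|+\|\nabla_yw\|+h\|\partial_rw\|\lesssim h^{-1}.
\]
For a smooth coefficient $a$, the operators $h^{-1}[a,\beta(hD_y)]$ and
$[a,\beta(hD_y)]\partial_y$ are uniformly bounded on $L^2$ (Friedrichs' lemma).
Hence
\[
\|\tilde w\|\lesssim h\|\nabla_yw\|\lesssim1,\qquad
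\|\Box\tilde w\|\lesssim\|\Box w\|+\|\nabla_yw\|+h\|\partial_rw\|\lesssim h^{-1}.
\]
Moreover $\tilde w=0$ at $r=0$. By Lemma \ref{lem:near}, $\tilde w$ satisfies
\eqref{eq:goal} on $\{r\leq2/3,\ |y|\leq\eps/2\}$, where $u=Bu+\tilde w$. This
is the neighborhood that was missing.

\section{Construction of an approximate solution}

We work in the tube
\[
\T=\{|x'|<\delta,\ -g_1(x')<x_n<1+g_2(x')\}.
\]
Its faces are $\Gamma_i=X_i(D)$, where $D=\{y\in\R^m:|y|\leq\delta\}$. The radius
$\delta$ is small depending on the obstacles, and $\eps$ is small depending on
$\delta$. We fix a smooth $W(x')\geq0$ on $|x'|<\delta$ such that
\[
W=0\ \text{ for }|x'|\leq\delta/4,\qquad
W=(\delta-|x'|)^{-2}\ \text{ for }|x'|\geq\delta/2,
\]
and we put $P=\Box+W\partial_t$.

\subsection{The phase functions}
Fix $k_0>0$ and $M$ such that $k_0\leq K_i\leq M-3$.

\begin{defn}
A real function $\varphi\in C^\infty(D)$ is \emph{divergent} if
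\[
|\nabla\varphi|\leq M\delta\ \text{ and }\ 0\leq\nabla^2\varphi\leq M
\ \text{ on }D,\qquad
y\cdot\nabla\varphi\geq k_0\delta^2/2\ \text{ on }\partial D.
\]
\end{defn}

The next lemma describes one crossing of the tube. It also holds with the faces
exchanged.

\begin{lem}\label{lem:flight}
Let $\varphi$ be divergent, and for $x\in\overline\T$ let
\[
\phi(x)=\min_{y\in D}\big(\varphi(y)+|x-X_1(y)|\big).
\]
\begin{enumerate}
\item The minimum is attained at a point $Y(x)$, which is interior to $D$ if
$x\notin\Gamma_1$ and equal to $x'$ if $x\in\Gamma_1$. The functions $Y$ and
$\phi$ are smooth on $\overline\T$.
\item The segment from $X_1(Y(x))$ to $x$ lies in $\overline\T$. Along it, $Y$
is constant and $\nabla\phi$ is the unit tangent vector.
\item One has $\Delta\phi\geq c$, with $c>0$ independent of $\varphi$, and
$\phi\circ X_2$ is divergent.
\item The derivatives of $Y$ and $\nabla\phi$, including those with respect to
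parameters, are bounded in terms of the derivatives of $\nabla\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Two unit vectors $\theta=(\theta',\theta_n)$ satisfy
\begin{equation}\label{eq:snell}
\theta'-\theta_n\nabla g_1(y)=\nabla\varphi(y),
\end{equation}
and they are $\pm e_n+O(\delta)$. Let $\theta(y)$ be the one close to $e_n$. It
is a smooth function of $(y,\nabla\varphi(y))$, and
\[
\partial_y\theta'=A+O(\delta),\qquad\partial_y\theta_n=O(\delta),\qquad
A:=\nabla^2\varphi+K_1\geq k_0.
\]
The line through $X_1(y)$ directed by $\theta(y)$ reaches the height $x_n$ at
\[
x'=\Psi(y,x_n):=y+(x_n+g_1(y))\,\theta'/\theta_n.
\]
For the heights met in $\overline\T$, the matrix
$\partial_y\Psi=I+x_nA+O(\delta)$ has symmetric part at least $1/2$. So
$\Psi(\cdot,x_n)$ is a diffeomorphism of the convex set $D$ onto its image.

Let $x\in\overline\T\setminus\Gamma_1$. For every $y\in D$,
\begin{equation}\label{eq:above}
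x_n+g_1(y)\geq g_1(y)-g_1(x')\geq-C\delta|x-X_1(y)|.
\end{equation}
At $y\in\partial D$, applying $y\cdot\partial_y$ to the function to be minimized
therefore gives
\[
y\cdot\nabla\varphi+
\frac{y\cdot(y-x')+(x_n+g_1(y))\,y\cdot\nabla g_1(y)}{|x-X_1(y)|}
\geq\frac{k_0\delta^2}2-C\delta^3>0.
\]
So a minimizer $y$ is interior, and the direction of $x-X_1(y)$ solves
\eqref{eq:snell}. By \eqref{eq:above}, this direction is $\theta(y)$. Thus
$Y(x)=\Psi(\cdot,x_n)^{-1}(x')$, and
\[
\phi(x)=\varphi(Y)+\theta(Y)\cdot(x-X_1(Y)),\qquad\nabla\phi=\theta(Y).
\]
These formulas extend by continuity to $\Gamma_1$, where $Y=x'$. This gives (1)
and (4). It gives (2) as well, since the segment is almost vertical and projects
into $D$.

We have $\partial_{x'}Y=(I+x_nA)^{-1}+O(\delta)$ and
$\partial_{x_n}Y=O(\delta)$. Hence
\[
\Delta\phi=\operatorname{tr}\big(A(I+x_nA)^{-1}\big)+O(\delta)\geq c.
\]
For $\tilde\varphi=\phi\circ X_2$ and $Y=Y(X_2(z))$, we find
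\begin{align*}
\nabla\tilde\varphi(z)&=\theta'(Y)+\theta_n(Y)\nabla g_2(z)
=z-Y+K_2z+O(\delta^2),\\
\nabla^2\tilde\varphi(z)&=A(I+A)^{-1}+K_2+O(\delta).
\end{align*}
As $z\cdot(z-Y)\geq0$ on $\partial D$, the function $\tilde\varphi$ is divergent.
\end{proof}

\subsubsection*{The three initial phases}
A source on the surface $\{r=s\}$, $0\leq s\leq3/4$, emits an outward wave and an
inward wave, and the latter is reflected by $\Theta_1$. Write the equation
$|\nabla\phi|=1$ as $\partial_r\phi=\pm H(r,y,\partial_y\phi)$, where
$H=(1-|\xi|^2_{r,y})^{1/2}$ and $|\xi|_{r,y}$ is the length of a covector on the
level surface of $r$. For $|\eta|\leq\eps$, we define
\begin{align*}
\partial_r\phi^\pm&=\pm H(r,y,\partial_y\phi^\pm),&
\phi^\pm|_{r=s}&=y\cdot\eta,\\
\partial_r\phi^\rf&=H(r,y,\partial_y\phi^\rf),&
\phi^\rf|_{r=0}&=\phi^-|_{r=0}.
\end{align*}
For $\eta=0$ the rays are the lines $y=\text{const}$, and $\phi^+$, $\phi^-$,
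$\phi^\rf$ are respectively equal to
\[
\tau=r-s,\qquad\tau=s-r,\qquad\tau=r+s.
\]
By the method of characteristics, for small $\eps$ the three phases exist for
$0\leq r\leq2$ and $y$ in a fixed ball, a region that contains $\overline\T$.
They are smooth in $(r,y,s,\eta)$, and $y$ varies by $O(\eps)$ along their rays.
We shall use $\phi^+$ only for $r\geq s$, and $\phi^-$ only for $r\leq s$.

\subsubsection*{The later reflections}
Let $\varphi_0$ be either $\phi^+\circ X_2$ or $\phi^\rf\circ X_2$. For $\eta=0$
it equals $d_1\circ X_2\mp s$, which has a critical point at $0$ with Hessian
$K_1(I+K_1)^{-1}+K_2$. So $\varphi_0$ is divergent if $\delta$, and then $\eps$,
are small.

Let $Z_j=X_2$ for even $j$ and $Z_j=X_1$ for odd $j$. Lemma \ref{lem:flight}
defines by induction, for $j\geq1$,
\[
\phi_j(x)=\min_{y\in D}\big(\varphi_{j-1}(y)+|x-Z_{j-1}(y)|\big),\qquad
\varphi_j=\phi_j\circ Z_j.
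\]
With $\ell_i(y,z)=|Z_{i-1}(y)-Z_i(z)|$, this means that
\begin{equation}\label{eq:min}
\phi_j(x,\eta)=\min_{y_0,\dots,y_{j-1}\in D}\Big(\varphi_0(y_0,\eta)
+\sum_{0<i<j}\ell_i(y_{i-1},y_i)+|x-Z_{j-1}(y_{j-1})|\Big).
\end{equation}
We denote by $\mathcal L_j(x)$ the minimizing broken ray, with vertices
$Z_0(y_0),\dots,Z_{j-1}(y_{j-1})$ and $x$. To the phase $\phi_j$ we attach the
number $\tau=j$.

\begin{prop}\label{prop:phase}
The following hold uniformly in $j$, $x\in\overline\T$, $s$ and $\eta$.
\begin{enumerate}
\item Each derivative in $(x,\eta)$ of $\nabla_x\phi_j$, and of the vertices of
$\mathcal L_j(x)$, is bounded.
\item Each of the phases $\phi=\phi^\pm,\phi^\rf,\phi_j$ satisfies, with
$\tau_1=\min(\tau,1)$ and for $\alpha\neq0$,
\begin{equation}\label{eq:phase}
|\phi-y\cdot\eta|\lesssim\tau,\qquad
|\partial_\eta^\alpha(\phi-y\cdot\eta)|\lesssim_\alpha\tau_1,\qquad
\partial_\eta^2\phi\leq-c\tau_1.
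\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) First take $x=Z_j(y_j)$, and view $y_0,\dots,y_{j-1}$ as functions of
$(y_j,\eta)$. They are smooth and interior to $D$, so
\[
\nabla\varphi_0(y_0,\eta)+\partial_1\ell_1(y_0,y_1)=0,\qquad
\partial_2\ell_i(y_{i-1},y_i)+\partial_1\ell_{i+1}(y_i,y_{i+1})=0
\]
for $0<i<j$. Up to third order terms,
\[
|X_1(y)-X_2(z)|=1+\tfrac12\big(|y-z|^2+K_1y\cdot y+K_2z\cdot z\big).
\]
Apply a derivative $\partial^\alpha$, $\alpha\neq0$, in $(y_j,\eta)$. With $K$
equal to $K_1$ or $K_2$, we get
\begin{align*}
(I+K+\nabla^2\varphi_0+O(\delta))\,\partial^\alpha y_0
&=(I+O(\delta))\,\partial^\alpha y_1+E_0,\\
(2I+2K+O(\delta))\,\partial^\alpha y_i
&=(I+O(\delta))\,\partial^\alpha y_{i-1}
+(I+O(\delta))\,\partial^\alpha y_{i+1}+E_i.
\end{align*}
The matrices do not depend on $\alpha$. The term $E_i$ involves only lower order
derivatives of $y_i$ and its neighbors, so it is uniformly bounded by induction
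on $|\alpha|$. Therefore, for $i<j$,
\[
|\partial^\alpha y_i|\leq
(1+k_0/2)^{-1}\max_{0\leq i'\leq j}|\partial^\alpha y_{i'}|+C_\alpha.
\]
Since $|\partial^\alpha y_j|\leq1$, the maximum is bounded independently of $j$.
So are the derivatives of $\nabla\varphi_j=\partial_2\ell_j(y_{j-1},y_j)$. Lemma
\ref{lem:flight}(4) and the chain rule now give (1) for all $x$.

(2) For the initial phases, $\phi-y\cdot\eta$ is the integral of functions
$H(r,y,\partial_y\phi^\bullet)$, $\bullet\in\{+,-,\rf\}$, over one or two
intervals in $r$ of total length $\tau$. This gives the first two bounds. At
$\eta=0$ we have $\partial_y\phi^\bullet=0$, so the $\eta$-gradient of the
integrand vanishes. Hence $\partial_\eta\phi^\bullet=y$ and
$\partial_\eta\partial_y\phi^\bullet=I$ there. The $\eta$-Hessian of the
integrand at $\eta=0$ is then $\partial_\xi^2H(r,y,0)$, which is negative
definite. This gives the third bound for small $\eps$.

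For $\phi_j$, formula \eqref{eq:min} gives $|\phi_j|\lesssim j$ and
$\partial_\eta\phi_j=(\partial_\eta\varphi_0)(y_0,\eta)$, so the first two bounds
follow from (1). The phases $\phi^+$ and $\phi^\rf$ have $\tau\geq1/4$ on
$\Gamma_2$, so $\varphi_0(y_0,\eta)+c|\eta|^2$ is concave in $\eta$ for some
$c>0$. A minimum of concave functions is concave. By \eqref{eq:min},
$\phi_j+c|\eta|^2$ is therefore concave.
\end{proof}

\subsection{The amplitudes and their decay}
If $|\nabla\phi|=1$, then
\[
(\Delta+\lambda^2+i\lambda W)(e^{i\lambda\phi}a)=e^{i\lambda\phi}
\big(i\lambda(2\nabla\phi\cdot\nabla+\Delta\phi+W)a+\Delta a\big).
\]
We fix $N=2n$. To each phase we attach an amplitude
$a=\sum_{l=0}^N(i\lambda)^{-l}a_l$ solving the transport equations
\begin{equation}\label{eq:transport}
(2\nabla\phi\cdot\nabla+\Delta\phi+W)a_l=-\Delta a_{l-1},\qquad a_{-1}=0.
\end{equation}
For $\phi^\pm$ we prescribe on $\{r=s\}$, recursively in $l$ and with
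$H=H(s,y,\eta)$,
\[
2Ha_0^\pm=-\chi/J,\qquad 2Ha_l^\pm=-\partial_r(a^+_{l-1}-a^-_{l-1}).
\]
We then subtract $(r-s)\zeta(r)\,\partial_r(a_N^+-a_N^-)|_{r=s}$ from $a_N^+$,
where $\zeta$ is smooth, equal to $1$ for $r\leq3/4$ and to $0$ for $r\geq1$.
This spoils only the last transport equation, and it ensures that, exactly,
\begin{equation}\label{eq:jump}
a^+=a^-,\qquad 2Ha^++(i\lambda)^{-1}\partial_r(a^+-a^-)=-\chi/J
\qquad\text{on }\{r=s\}.
\end{equation}
For $\phi^\rf$ we prescribe $a_l^\rf=-a_l^-$ on $\{r=0\}$. These three
amplitudes are smooth in all the variables. They are supported in
$|y|\lesssim\eps$, hence in $|x'|\leq\delta/4$, where $W=0$.

Let $a_{0,l}$ be $a_l^+$ or $a_l^\rf$, according to the choice of $\varphi_0$.
For $\phi_j$, $j\geq1$, we prescribe $a_{j,l}=-a_{j-1,l}$ on the face
$Z_{j-1}(D)$.

\begin{prop}\label{prop:amp}
For $x\in\overline\T$ with $|x'|<\delta$, uniformly in $j\geq1$, $s$ and $\eta$,
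\[
|\partial^\alpha_{x,\eta}a_{j,l}|\lesssim_\alpha
e^{-cj}\,e^{-c/(\delta-|x'|)}.
\]
\end{prop}

\begin{proof}
Given a sequence of functions $F=(F_j)$, we write $\int_{\mathcal L_j(x)}F$ for
the arclength integral in which $F_i$ is used on the $i$-th segment. Set
\[
I_j(x)=\frac12\int_{\mathcal L_j(x)}(\Delta\phi+W),\qquad
a_{j,l}=(-1)^je^{-I_j}\tilde a_{j,l}.
\]
The transport equations and the boundary conditions become
\begin{equation}\label{eq:solved}
\tilde a_{j,l}(x)=a_{0,l}(Z_0(y_0))
-\frac12\int_{\mathcal L_j(x)}e^{I}\Delta\big(e^{-I}\tilde a_{\cdot,l-1}\big).
\end{equation}
By induction on $l$, $\tilde a_{j,l}$ vanishes on the open set where
$|y_0|>\delta/4$. So we consider only points where $|y_0|\leq\delta/4$.

If the ray of such a point comes within a distance $d\leq\delta/2$ of the wall
$|x'|=\delta$, then the integral of $W$ along it is at least
$\int_d^{\delta/2}t^{-2}dt=1/d-2/\delta$. Moreover $\Delta\phi_i\geq c$, and the
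ray has length at least $j-1$. Hence
\begin{equation}\label{eq:I}
j+(\delta-|x'|)^{-1}\lesssim1+I_j(x).
\end{equation}

Call $F$ \emph{tame} if, at these points, each derivative of $F_j$ in $(x,\eta)$
is bounded by a constant times a power of $1+I_j$, both independent of $j$ and
$s$. By Proposition \ref{prop:phase}(1) and \eqref{eq:I}, $\Delta\phi$ and $W$
are tame. Integration along $\mathcal L_j(x)$ preserves tameness. Indeed, there
are $j\lesssim1+I_j$ segments, their endpoints and lengths have bounded
derivatives, and $I$ increases along the ray. (The length of the last segment is
$\nabla\phi_j\cdot(x-Z_{j-1}(y_{j-1}))$.) Thus $I$ is tame, and so are the
coefficients of $e^I\Delta e^{-I}$. By \eqref{eq:solved}, every
$\tilde a_{\cdot,l}$ is tame. It follows that
$|\partial^\alpha a_{j,l}|\lesssim_\alpha e^{-I_j/2}$, and we use \eqref{eq:I}
once more.
\end{proof}

\subsection{The approximate solution}
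For $0<s<3/4$, $|\eta|\leq\eps$ and $\lambda\geq1/4$, let
\[
V=\frac1{i\lambda}\Big(\mathbf 1_{r\geq s}\,e^{i\lambda\phi^+}a^+
+\mathbf 1_{r<s}\,e^{i\lambda\phi^-}a^-+e^{i\lambda\phi^\rf}a^\rf
+\sum_{\varphi_0}\sum_{j\geq1}e^{i\lambda\phi_j}
\sum_{l=0}^N\frac{a_{j,l}}{(i\lambda)^l}\Big),
\]
where $\varphi_0$ runs over its two values. The series converges with all its
derivatives, and vanishes to infinite order at the wall. On each face, the terms
cancel in pairs. By \eqref{eq:jump}, $V$ is continuous across $\{r=s\}$, and
$\partial_rV$ jumps there by $-e^{i\lambda y\cdot\eta}\chi/J$. So $V$ is
Lipschitz, vanishes on $\partial\T$, and satisfies in $\T$
\begin{equation}\label{eq:helm}
-(\Delta+\lambda^2+i\lambda W)V
=J^{-1}\chi(y)e^{i\lambda y\cdot\eta}\,\delta_{r=s}+E.
\end{equation}
Here $\delta_{r=s}$ is the Dirac mass in the variable $r$, and
$|\partial_\lambda^kE|\lesssim_k\lambda^{-N}$ for every $k$, because
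$\sum_jj^ke^{-cj}<\infty$.

Let $\psi\in C_c^\infty((1/4,4))$ be real and equal to $1$ on $[1/2,2]$. For
$(s,z)\in U$, set
\[
S(t,x;s,z)=(2\pi)^{-n}\iint e^{-i\lambda(t+z\cdot\eta)}\,V(x;s,\eta,\lambda)\,
\beta(h\lambda\eta)\psi(h\lambda)\,\lambda^m\,d\eta\,d\lambda.
\]
Let $S(t)$ be the operator with this kernel, from functions on $U$ to functions
on $\T$. By \eqref{eq:helm} and Fourier inversion, for $g\in C_c^\infty(U)$,
\begin{equation}\label{eq:param}
P\,S(t)g=\check\psi_h(t)\,B^*g+R(t)g.
\end{equation}
Here $B^*g=J^{-1}\chi\,\beta(hD_y)g$ is the adjoint of $B$, and is uniformly
bounded on $L^1$ and on $L^2$. The function
$\check\psi_h(t)=\frac1{2\pi}\int e^{-i\lambda t}\psi(h\lambda)\,d\lambda$ and
the kernel of $R(t)$ satisfy, for every $k$,
\begin{equation}\label{eq:rem}
|\check\psi_h(t)|\lesssim_kh^{-1}\jp{t/h}^{-k},\qquad
|R(t,x;s,z)|\lesssim_kh^{N-n}\jp t^{-k}=h^n\jp t^{-k}.
\end{equation}

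\section{Proof of the main result}

It remains to prove Proposition \ref{prop:key}.

\subsection*{Dispersion}
We first show that, for all $t\in\R$,
\begin{equation}\label{eq:disp}
|\partial_tS(t,x;s,z)|\lesssim h^{-n}\jp{t/h}^{-m/2}.
\end{equation}
Up to a constant, each term of $V$ contributes
\[
\mathcal I=\iint e^{i\lambda(\phi-z\cdot\eta-t)}\,a\,
\beta(h\lambda\eta)\psi(h\lambda)\,\lambda^m\,d\eta\,d\lambda,
\]
where $a$ and its derivatives in $\eta$ and $h\lambda$ are $O(e^{-c\tau})$. Let
$C_0$ be a large constant.

Suppose that $|t|\leq C_0\tau$. By \eqref{eq:phase}, the function
$(\phi-z\cdot\eta)/\tau_1$ is uniformly concave in $\eta$, and its derivatives of
order two and more are bounded. Stationary phase in $\eta$, with parameter
$\lambda\tau_1$, gives
\[
|\mathcal I|\lesssim h^{-n}e^{-c\tau}\jp{\tau_1/h}^{-m/2}
\lesssim h^{-n}e^{-c\tau/2}\jp{t/h}^{-m/2}.
\]

Suppose that $|t|>C_0\tau$. In the variables $\mu=h\lambda$ and
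$\xi=h\lambda\eta$, the phase is $h^{-1}$ times
\[
\mu\,(\phi-y\cdot\eta)|_{\eta=\xi/\mu}+(y-z)\cdot\xi-\mu t.
\]
By \eqref{eq:phase}, all the $\mu$-derivatives of the first term are $O(\tau)$.
Integrating by parts in $\mu$, we get
$|\mathcal I|\lesssim_kh^{-n}e^{-c\tau}\jp{t/h}^{-k}$ for every $k$.

Summing over the phases gives \eqref{eq:disp}.

\subsection*{The absorbed energy}
For $g\in C_c^\infty(U)$ and $t_0\in\R$, let $v(t)=S(t-t_0)g$, and define
\[
\mathcal A(t_0)g=W^{1/2}\partial_tv\in L^2(\R\times\T).
\]
We check the two hypotheses of (A). By \eqref{eq:param} and \eqref{eq:rem},
\begin{equation}\label{eq:source}
\|Pv\|_{L^1L^2}\lesssim\|g\|_{L^2},\qquad
\int\jp{(t-t_0)/h}^{m/2}\|Pv(t)\|_{L^1}\,dt\lesssim\|g\|_{L^1}.
\end{equation}
The functions $v$ and $Wv$ are Schwartz in $t$, with values in $H_0^1(\T)$ and
$L^\infty(\T)$ respectively. So the energy identity holds:
\[
\frac12\frac d{dt}\int_\T\big(|\partial_tv|^2+|\nabla v|^2\big)
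+\int_\T W|\partial_tv|^2=\re\int_\T Pv\,\partial_t\bar v.
\]
It gives first $\|\partial_tv\|_{L^\infty L^2}\lesssim\|Pv\|_{L^1L^2}$, and then
$\|\mathcal A(t_0)g\|\lesssim\|Pv\|_{L^1L^2}\lesssim\|g\|_{L^2}$.

Let $v'(t)=S(t-t_0')g'$. Integrating the energy identity over $\R$ and
polarizing, we obtain, with inner products in $L^2(\R\times\T)$,
\[
2\langle\mathcal A(t_0)g,\mathcal A(t_0')g'\rangle
=\langle Pv,\partial_tv'\rangle+\langle\partial_tv,Pv'\rangle.
\]
By \eqref{eq:disp}, \eqref{eq:source} and Peetre's inequality, the right side is
at most
\[
Ch^{-n}\jp{(t_0-t_0')/h}^{-m/2}\|g\|_{L^1}\|g'\|_{L^1}.
\]
Thus (A) applies. For $F\in C_c^\infty(\R\times U)$, we now let
\[
v(t)=\int S(t-t_0)F(t_0)\,dt_0.
\]
Then $W^{1/2}\partial_tv=\int\mathcal A(t_0)F(t_0)\,dt_0$, and $v$ has frequency
$h^{-1}$. Therefore
\begin{equation}\label{eq:absorbed}
h^{-1}\|W^{1/2}v\|_{L^2L^2}\lesssim\|W^{1/2}\partial_tv\|_{L^2L^2}
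\lesssim h^{-\gamma}\|F\|_{L^{p'}L^{q'}}.
\end{equation}

\subsection*{Conclusion}
Normalize $\|F\|_{L^{p'}L^{q'}}=1$. Let $\vartheta(x')$ be a real cutoff, equal
to $1$ for $|x'|\leq\delta/2$ and supported in $|x'|\leq3\delta/4$. Then
$\vartheta=1$ on the support of $B^*F$, and $\check\psi_h*u=u$, where $*$ is the
convolution in time. Both $\vartheta u$ and $v$ vanish on $\partial\T$, and
$\Box u=0$. So \eqref{eq:param} gives
\begin{align*}
\langle Bu,F\rangle&=\langle\vartheta u,\check\psi_h*B^*F\rangle
=\langle\vartheta u,Pv-R*F\rangle\\
&=-\langle[\Delta,\vartheta]u,v\rangle
+\langle\vartheta u,W\partial_tv\rangle-\langle\vartheta u,R*F\rangle.
\end{align*}
We estimate the three terms by the Cauchy--Schwarz inequality in
$L^2(\R\times\T)$.

The functions $\nabla\vartheta$ and $\vartheta W^{1/2}$ are bounded and vanish
near $\mathcal R$. So the first half of \eqref{eq:high} gives
$\|[\Delta,\vartheta]u\|\lesssim h^{-1}$ and $\|\vartheta W^{1/2}u\|\lesssim1$.
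Since $W\geq1$ on the support of $\nabla\vartheta$, the first two terms are
$O(h^{-\gamma})$ by \eqref{eq:absorbed}. For the third term,
$\|\vartheta u\|\lesssim h^{-1/2}$ by the second half of \eqref{eq:high}, and
$\|R*F\|\lesssim h^n$ by \eqref{eq:rem} and Young's inequality.

Hence $|\langle Bu,F\rangle|\lesssim h^{-\gamma}$. By duality, this proves
Proposition \ref{prop:key}, and with it Theorem \ref{thm:main}. \qed

\end{document}
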